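\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}

\title[Spectral gaps for open quantum maps]%
{Spectral gaps for open quantum maps\\ from a weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dyatlov and Jin that a quantum open
baker's map with a Cantor set of dimension $\delta\in(0,1)$ has a spectral
gap of size equal to the fractal uncertainty exponent, and that this exponent
exceeds $\max(0,\frac12-\delta)$. Propagation of singularities is replaced by
one inequality for a single step of the map, weighted by the distance to the
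Cantor set. The argument needs only two derivatives of the cutoff and bounds the
eigenvalues in terms of the uncertainty norm with no $\varepsilon$-loss.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

Quantum open baker's maps are families of matrices which model chaotic
scattering, with eigenvalues in the role of resonances.
Dyatlov and Jin~\cite{DJ17} proved that they always have a spectral gap, and
that the gap is larger than the one predicted by the topological pressure.
The purpose of this note is to prove their theorem by a simpler method.
The proof is self-contained and is compared with earlier ones
in~\S\ref{s:history}.

We fix a base $M\in\mathbb N$, an alphabet $\mathcal A$, and a cutoff $\chi$ with
\begin{equation}
  \label{e:data}
\mathcal A\subset\{0,\dots,M-1\},\quad 1<|\mathcal A|<M,\qquad
\chi\in C^2(\mathbb R;[0,1]),\quad \supp\chi\subset[0,1].
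\end{equation}
This includes all the cutoffs $\chi\in C_0^\infty((0,1);[0,1])$ allowed
in~\cite{DJ17}. For $k\in\mathbb N$ put
$$
N:=M^k,\qquad K:=N/M.
$$
Let $\ell^2_N=\ell^2(\mathbb Z_N)$, where $\mathbb Z_N=\mathbb Z/N\mathbb Z$ is
represented by $\{0,\dots,N-1\}$, and let
$$
\mathcal F_Nu(j)=\frac1{\sqrt N}\sum_{\ell=0}^{N-1}e^{-2\pi ij\ell/N}u(\ell)
$$
be the unitary Fourier transform. Write $\chi_K$ for multiplication by
$\chi(\ell/K)$ on $\ell^2_K$. The quantum open baker's map is the matrix
\begin{equation}
  \label{e:B-def}
B_N=\mathcal F_N^*S_N,\quad
S_N=\begin{pmatrix}S^{(0)}&&\\&\ddots&\\&&S^{(M-1)}\end{pmatrix},\quad
S^{(a)}=\begin{cases}\chi_K\mathcal F_K\chi_K,&a\in\mathcal A,\\
0,&a\notin\mathcal A.\end{cases}
\end{equation}
The associated discrete Cantor sets and their dimension are
$$
\mathcal C_k=\{a_0+a_1M+\dots+a_{k-1}M^{k-1}\mid a_0,\dots,a_{k-1}\in\mathcal A\},
\qquad
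\delta=\frac{\log|\mathcal A|}{\log M}\in(0,1).
$$

\subsection{Spectral gaps}

The following is the main result of Dyatlov and Jin~\cite[Theorem~1]{DJ17}.

\begin{theo}[Improved spectral gap]
  \label{t:gap}
For some $\beta>\max(0,\frac12-\delta)$ depending only on $M$ and $\mathcal A$,
\begin{equation}
  \label{e:gap}
\limsup_{k\to\infty}\ \max\{|\lambda|\colon\lambda\in\Sp(B_N)\}\leq M^{-\beta}.
\end{equation}
\end{theo}

They also identify a value of $\beta$, in terms of the operator norms
$$
r_k=\|\mathbf 1_{\mathcal C_k}\mathcal F_N\mathbf 1_{\mathcal C_k}\|_{\ell^2_N\to\ell^2_N}.
$$
We prove this refinement, \cite[Theorem~2]{DJ17}, in a slightly stronger form.

\begin{theo}
  \label{t:detailed}
The fractal uncertainty exponent
\begin{equation}
  \label{e:beta}
\beta=-\lim_{k\to\infty}\frac{\log r_k}{k\log M}
\end{equation}
exists and satisfies $\beta>\max(0,\frac12-\delta)$. There is a constant
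$C=C(M,\mathcal A,\chi)$ such that
\begin{equation}
  \label{e:main}
|\lambda|^k\leq Cr_k\quad\text{for all }k\in\mathbb N,\ \lambda\in\Sp(B_N).
\end{equation}
In particular, \eqref{e:gap} holds for the exponent~\eqref{e:beta}.
\end{theo}

The argument of~\cite{DJ17} gives~\eqref{e:main} for smooth $\chi$ with
$C_\varepsilon N^\varepsilon$ in place of $C$.

Our proof of~\eqref{e:main}, given in~\S\ref{s:oqm}, rests on a single
estimate. Let $T$ be the transpose of $B_N$ and let $w$ be one plus the
distance to $\mathcal C_k$. Then
\begin{equation}
  \label{e:key-intro}
\|wTv\|\leq M^{-1}\|wv\|+C_0\|v\|,\qquad v\in\ell^2_N,
\end{equation}
with $C_0$ independent of $k$. The factor $M^{-1}$ is the rate at which the
backward classical dynamics approaches the Cantor set, and the last term accounts
for quantum spreading. If $u$ is an eigenfunction of $B_N$,
then~\eqref{e:key-intro} applied once confines $\mathcal F_Nu$ to a
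neighborhood of $\mathcal C_k$. Applied $k$ times, it bounds from below the mass of
$u$ near $\mathcal C_k$. These two facts give~\eqref{e:main}.
The statements about $\beta$ are proved in~\S\ref{s:fup}.

\subsection{Related results}
  \label{s:history}

The plan of playing two localization properties of an eigenfunction against
a fractal uncertainty principle is due to Dyatlov--Zahl~\cite{DZa16}.
In~\cite[\S2]{DJ17} these properties come from a nonstationary phase lemma,
a one-step propagation theorem, and a long time propagation theorem which is
proved by constructing a chain of nested cutoffs. The chain has length about $\rho k$,
the errors are $\mathcal O(N^{-\infty})$, and at the end one lets $\rho\to1$.
Later work on baker's maps builds on the same scheme. See
Dyatlov--Jin~\cite[\S5]{DJ18} for $N$ not a power of $M$;
Cohen~\cite{Co25}, Jin--Zhang--Zhang~\cite{JZZ26}, and Li--Zhang~\cite{LZ26}
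for higher dimensions; and Li~\cite{Li22} and Cunningham~\cite{Cu26} for Weyl
bounds. In particular, \cite{Li22} removes an $\varepsilon$-loss from the Weyl
bound by adjusting the distances between the cutoffs.

The contribution of this note is to replace all of that by~\eqref{e:key-intro}.
From~\cite[\S2]{DJ17} we keep two elementary observations: transposing $B_N$
exchanges position and frequency, and translating $\mathcal C_k$ does not change
$r_k$. Inequalities of the shape~\eqref{e:key-intro} are classical for transfer
operators, see Doeblin--Fortet~\cite{DF37} and Lasota--Yorke~\cite{LY73}.
The function $\log w$ is a discrete relative of the escape functions of
Sj\"ostrand~\cite{Sj90} and Nonnenmacher--Sj\"ostrand--Zworski~\cite{NSZ14},
though we need no symbol calculus. For hyperbolic surfaces,
Dyatlov--Zworski~\cite{DZw20} gave a different direct route from
uncertainty to a gap, through Ruelle transfer operators.

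The ideas of~\S\ref{s:fup} are those of~\cite[\S\S3.1--3.3]{DJ17}; see also
Dyatlov's survey~\cite[\S4]{Dy19} and~\cite[\S2]{Co25}. Our only economy there
is to get both strict inequalities for $\beta$ from the same count of roots.
We do not reprove the lower bounds on $\beta$ for large $M$ which~\cite{DJ17}
obtains in addition to Theorems~\ref{t:gap} and~\ref{t:detailed}.

\section{Open quantum maps}
  \label{s:oqm}

In this section we prove~\eqref{e:main}. We abbreviate $B=B_N$,
$\mathcal F=\mathcal F_N$, and use $\|\cdot\|$ for both the $\ell^2_N$ norm and
the operator norm. Functions on $\mathbb Z_N$ are regarded as $N$-periodic
functions on $\mathbb Z$. All constants depend only on $M,\mathcal A,\chi$.

\subsection{The transposed map}

The matrices $S_N$ and $\mathcal F^*$ are symmetric and have norm at most~1.
Hence the transpose $T$ of $B$ (taken without complex conjugation) satisfies
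\begin{equation}
  \label{e:T}
T=S_N\mathcal F^*=\mathcal FB\mathcal F^*,\qquad \|T\|\leq1.
\end{equation}
To compute $T$, we expand the rescaled cutoffs in Fourier series:
\begin{equation}
  \label{e:series}
\sqrt M\,\chi(Mx-a)=\sum_{m\in\mathbb Z}c_{a,m}e^{-2\pi imx},\qquad
x\in[0,1],\quad a\in\mathcal A.
\end{equation}
The coefficients do not depend on $k$. By~\eqref{e:data} the left-hand side extends
to a 1-periodic $C^2$ function, so $\sum_m m^4|c_{a,m}|^2<\infty$.
The Cauchy--Schwarz inequality then gives
$$
\Lambda:=\sum_{a\in\mathcal A}\sum_{m\in\mathbb Z}|m|\,|c_{a,m}|<\infty.
$$

\begin{lemm}
  \label{l:formula}
Let $v\in\ell^2_N$, $0\leq a<M$, and $0\leq\ell<K$. If $a\notin\mathcal A$, then
$Tv(aK+\ell)=0$. If $a\in\mathcal A$, then
\begin{equation}
  \label{e:formula}
Tv(aK+\ell)=\chi\Big(\frac{M\ell}N\Big)\sum_{m\in\mathbb Z}c_{a,m}\,v(M\ell+m).
\end{equation}
\end{lemm}

\begin{proof}
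Put $f=\mathcal F^*v$, so that $Tv=S_Nf$. The case $a\notin\mathcal A$ is clear
from~\eqref{e:B-def}. For $a\in\mathcal A$ we have
$$
\begin{aligned}
Tv(aK+\ell)&=\frac{\chi(\ell/K)}{\sqrt K}\sum_{p=0}^{K-1}
e^{-2\pi i\ell p/K}\chi\Big(\frac pK\Big)f(aK+p)\\
&=\frac{\chi(M\ell/N)}{\sqrt N}\sum_{q=0}^{N-1}
e^{-2\pi iM\ell q/N}\sqrt M\,\chi\Big(\frac{Mq}N-a\Big)f(q).
\end{aligned}
$$
Here we put $q=aK+p$; the remaining values of $q$ contribute nothing because $\chi$
vanishes outside $(0,1)$. Inserting~\eqref{e:series} with $x=q/N$ and using
$\mathcal Ff=v$, we get~\eqref{e:formula}.
\end{proof}

\subsection{The weighted estimate}

Define the weight
$$
w(j)=1+\min_{c\in\mathcal C_k}|j-c|,\qquad 0\leq j<N,
$$
and extend it $N$-periodically. The distance here is taken in $\mathbb Z$, not in
$\mathbb Z_N$. We have $1\leq w\leq N$, and we also write $w$ for the
corresponding multiplication operator.

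\begin{lemm}
  \label{l:weight}
Put $L:=\max(1,\sup|\chi'|)$. Then
\begin{align}
  \label{e:contract}
w(aK+\ell)&\leq M^{-1}w(M\ell)+2,&&a\in\mathcal A,\quad 0\leq\ell<K,\\
  \label{e:lipschitz}
\chi(j/N)\,|w(j)-w(j+m)|&\leq L|m|,&&m\in\mathbb Z,\quad 0\leq j<N.
\end{align}
\end{lemm}

\begin{proof}
Let $c\in\mathcal C_k$ be a point closest to $M\ell$. Deleting the lowest digit of $c$
and writing $a$ in front, we get the point
$aK+\lfloor c/M\rfloor\in\mathcal C_k$. Its distance to $aK+\ell$ is at most
$M^{-1}|M\ell-c|+1$, which gives~\eqref{e:contract}.

If $0\leq j+m<N$, then $|w(j)-w(j+m)|\leq|m|$ and~\eqref{e:lipschitz} follows.
Otherwise $\chi((j+m)/N)=0$, so $\chi(j/N)\leq L|m|/N$. Since
$|w(j)-w(j+m)|\leq N$, we again get~\eqref{e:lipschitz}.
\end{proof}

\begin{prop}[Weighted estimate]
  \label{l:key}
With $C_0:=2+L\Lambda$, we have
\begin{equation}
  \label{e:key}
\|wTv\|\leq M^{-1}\|wv\|+C_0\|v\|\quad\text{for all }v\in\ell^2_N.
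\end{equation}
\end{prop}

\begin{proof}
Define $\widetilde w(aK+\ell):=w(M\ell)$ for $0\leq a<M$, $0\leq\ell<K$, and put
$E:=\widetilde wT-Tw$. By Lemma~\ref{l:formula}, $Ev(aK+\ell)=0$ for
$a\notin\mathcal A$, while for $a\in\mathcal A$
$$
Ev(aK+\ell)=\sum_{m\in\mathbb Z}c_{a,m}\,\chi\Big(\frac{M\ell}N\Big)
\big(w(M\ell)-w(M\ell+m)\big)\,v(M\ell+m).
$$
For fixed $m$, the points $M\ell+m$, $0\leq\ell<K$, are distinct modulo $N$.
So by~\eqref{e:lipschitz}, the term with given $a,m$ has $\ell^2$ norm at most
$L|m|\,|c_{a,m}|\,\|v\|$ as a function of $\ell$. Summing over $a$ and $m$, we get
$\|E\|\leq L\Lambda$.

By~\eqref{e:contract}, $w\leq M^{-1}\widetilde w+2$ on the support of $Tv$.
Therefore
$$
\|wTv\|\leq M^{-1}\|\widetilde wTv\|+2\|Tv\|
\leq M^{-1}\|Twv\|+\|Ev\|+2\|Tv\|,
$$
and~\eqref{e:key} follows since $\|T\|\leq1$.
\end{proof}

\subsection{Localization of eigenfunctions and the spectral radius}

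We now read off from~\eqref{e:key} the behavior of an eigenfunction in
frequency and in position.

\begin{prop}
  \label{l:localization}
There are constants $C_1,C_2$ such that if $Bu=\lambda u$ and
$|\lambda|\geq M^{-1/2}$, then
\begin{align}
  \label{e:frequency}
\|w\mathcal Fu\|&\leq C_1\|u\|,\\
  \label{e:position}
|\lambda|^k\|u\|&\leq C_2\|w^{-1}u\|.
\end{align}
\end{prop}

\begin{proof}
By~\eqref{e:T}, the vector $v=\mathcal Fu$ satisfies $Tv=\lambda v$. Thus~\eqref{e:key}
becomes
$$
(|\lambda|-M^{-1})\|w\mathcal Fu\|\leq C_0\|u\|,
$$
which gives~\eqref{e:frequency} with $C_1:=C_0/(M^{-1/2}-M^{-1})$.

Next, iterating~\eqref{e:key} and using $\|T\|\leq1$ and $w\leq N=M^k$, we have for
every $v\in\ell^2_N$
$$
\|wT^kv\|\leq M^{-k}\|wv\|+C_0\sum_{n=0}^{k-1}M^{-n}\|v\|\leq C_2\|v\|,
\qquad C_2:=1+2C_0.
$$
The transpose of $wT^k$ is $B^kw$, so $\|B^kw\|\leq C_2$.
Since $\lambda^ku=(B^kw)w^{-1}u$, we get~\eqref{e:position}.
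\end{proof}

To combine these bounds we need a weighted form of the definition of $r_k$.

\begin{lemm}
  \label{l:weighted-fup}
We have $\|w^{-1}\mathcal F^*w^{-1}\|\leq3r_k$.
\end{lemm}

\begin{proof}
For each $j\in\{0,\dots,N-1\}$ choose a closest point $c(j)\in\mathcal C_k$, and
put $X_m:=\{j\mid j-c(j)=m\}$, $m\in\mathbb Z$. These sets partition $\mathbb Z_N$,
we have $X_m\subset\mathcal C_k+m$, and $w=1+|m|$ on $X_m$.
Translating the row and column indices of the matrix $\mathcal F$ only multiplies
its rows and columns by numbers of modulus~1. Hence
$\|\mathbf 1_{X_n}\mathcal F\mathbf 1_{X_m}\|\leq r_k$ for all $m,n$.
For $f,g\in\ell^2_N$, the Cauchy--Schwarz inequality now gives
$$
|\langle w^{-1}\mathcal Fw^{-1}f,g\rangle|
\leq r_k\sum_{m,n}\frac{\|\mathbf 1_{X_m}f\|}{1+|m|}\cdot
\frac{\|\mathbf 1_{X_n}g\|}{1+|n|}
\leq r_k\|f\|\,\|g\|\sum_{m\in\mathbb Z}\frac1{(1+|m|)^2}.
$$
The last sum equals $\pi^2/3-1<3$. It remains to take adjoints.
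\end{proof}

\begin{prop}
  \label{l:reduction}
The bound~\eqref{e:main} holds with $C:=\max(1,3C_1C_2)$.
\end{prop}

\begin{proof}
Let $Bu=\lambda u$ with $\|u\|=1$. If $|\lambda|\geq M^{-1/2}$, then
by Proposition~\ref{l:localization} and Lemma~\ref{l:weighted-fup}
$$
|\lambda|^k\leq C_2\|w^{-1}u\|
=C_2\big\|(w^{-1}\mathcal F^*w^{-1})\,w\mathcal Fu\big\|\leq3C_1C_2\,r_k.
$$
If $|\lambda|<M^{-1/2}$, then $|\lambda|^k<N^{-1/2}\leq r_k$, since every entry of
$\mathcal F$ has modulus $N^{-1/2}$.
\end{proof}

\section{Fractal uncertainty principle}
  \label{s:fup}

It remains to study the exponent~\eqref{e:beta}. Note that $r_k$ is the norm of
the matrix
$$
G_k:=\big(N^{-1/2}e^{-2\pi ij\ell/N}\big)_{j,\ell\in\mathcal C_k}.
$$

\subsection{Submultiplicativity}

The next lemma uses the Cooley--Tukey factorization of the Fourier
transform~\cite{CT65}, as in~\cite[\S3.1]{DJ17}.

\begin{lemm}
  \label{l:submult}
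We have $r_{k_1+k_2}\leq r_{k_1}r_{k_2}$ for all $k_1,k_2\in\mathbb N$.
\end{lemm}

\begin{proof}
Put $k=k_1+k_2$, $N_1=M^{k_1}$, $N_2=M^{k_2}$. Points $j,\ell\in\mathcal C_k$ correspond
bijectively to pairs
$(j_1,j_2),(\ell_1,\ell_2)\in\mathcal C_{k_1}\times\mathcal C_{k_2}$ through
$j=N_2j_1+j_2$ and $\ell=\ell_1+N_1\ell_2$. In these coordinates
$$
e^{-2\pi ij\ell/N}=e^{-2\pi ij_1\ell_1/N_1}\cdot e^{-2\pi i\ell_1j_2/N}\cdot
e^{-2\pi ij_2\ell_2/N_2}.
$$
That is, up to reordering its rows and columns, $G_k$ equals
$(G_{k_1}\otimes I)\,D\,(I\otimes G_{k_2})$, where $D$ is the diagonal unitary matrix
whose entry at $(\ell_1,j_2)$ is $e^{-2\pi i\ell_1j_2/N}$. Now take norms.
\end{proof}

By Fekete's lemma on subadditive sequences, the limit~\eqref{e:beta} exists and
\begin{equation}
  \label{e:fekete}
\beta=\sup_{k\in\mathbb N}\Big(-\frac{\log r_k}{k\log M}\Big).
\end{equation}
It is finite because $r_k\geq N^{-1/2}$.

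\subsection{Improvement over the zero bound and the pressure bound}

Both improvements come from the following standard fact.

\begin{lemm}
  \label{l:roots}
If $u\in\ell^2_N\setminus\{0\}$ is supported in $n\leq N$ cyclically consecutive
points of $\mathbb Z_N$, then $\mathcal F_Nu$ has fewer than $n$ zeros in $\mathbb Z_N$.
\end{lemm}

\begin{proof}
Let the points be $s,\dots,s+n-1$. Then $\mathcal F_Nu(j)=N^{-1/2}z^sP(z)$, where
$z=e^{-2\pi ij/N}$ and $P(z)=\sum_{t=0}^{n-1}u(s+t)z^t$ is a nonzero polynomial of
degree less than $n$.
\end{proof}

\begin{prop}
  \label{l:strict}
If $M\leq|\mathcal A|^k\leq M^{k-1}$, then $r_k<\min(1,N^{\delta-1/2})$.
\end{prop}

\begin{proof}
The assumption says that $M\leq|\mathcal C_k|\leq K$.

We have $r_k\leq1$. If $r_k=1$, then there is $u\neq0$ such that both $u$ and
$\mathcal F_Nu$ are supported in $\mathcal C_k$. For a digit $b\notin\mathcal A$, the
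set $\mathcal C_k$ misses $\{bK,\dots,bK+K-1\}$, so $u$ is supported in $N-K$
cyclically consecutive points. But $\mathcal F_Nu$ has at least
$N-|\mathcal C_k|\geq N-K$ zeros, contradicting Lemma~\ref{l:roots}. Thus $r_k<1$.

Next, take two points of $\mathcal C_k$ which differ only in the lowest digit.
A nontrivial linear combination of the corresponding columns of $G_k$ is the
restriction to $\mathcal C_k$ of $\mathcal F_Nu$, where $u\neq0$ is supported in $M$
consecutive points. Since $|\mathcal C_k|\geq M$, Lemma~\ref{l:roots} shows that this
restriction is nonzero. So $G_k$ has at least two nonzero singular values, and its
norm is strictly less than its Hilbert--Schmidt norm
$|\mathcal C_k|/\sqrt N=N^{\delta-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:gap} and~\ref{t:detailed}]
Since $1<|\mathcal A|<M$, Proposition~\ref{l:strict} applies to all large $k$.
Using any one such $k$ in~\eqref{e:fekete}, we get $\beta>\max(0,\frac12-\delta)$.
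The bound~\eqref{e:main} is Proposition~\ref{l:reduction}. It implies
$$
\max\{|\lambda|\colon\lambda\in\Sp(B_N)\}\leq(Cr_k)^{1/k}\to M^{-\beta}
\quad\text{as }k\to\infty,
$$
which gives~\eqref{e:gap}.
\end{proof}

\end{document}
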